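\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\sodd}{\sum_{n\ \mathrm{odd}}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\title{Periodic stripes maximize the cut of the unit distance graph\\ in high dimension}
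\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The probabilistic Hadwiger--Nelson problem with two colours asks for the colouring of $\R^d$ that minimizes the probability that a random unit needle has both ends of the same colour. In \cite{bhmr} it was solved for $d=2$, where an equilateral triangle shows that stripes are optimal. We solve it in all sufficiently large dimensions: periodic stripes of a suitable width are optimal among all measurable colourings, and they are the only periodic minimizers. As a consequence we determine, for all large $d$, the largest constant $c_d$ such that every finite unit distance graph in $\R^d$ has a cut containing a fraction $c_d$ of its edges. The proof rests on a dimension-free rigidity estimate for the Fourier spectrum of functions with values $\pm1$.
\end{abstract}

\section{Introduction}

Let $d\ge2$, let $\sigma$ be the uniform probability measure on $S^{d-1}$ and let $Q_L=[-L/2,L/2)^d$. To a \emph{colouring}, namely a measurable function $u:\R^d\to\{-1,1\}$, we associate the energy
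\begin{equation}\label{eq:F}
\F_d(u)=\liminf_{L\to\infty}\frac1{L^d}\int_{Q_L}\int_{S^{d-1}}u(x)u(x+\omega)\dd\sigma(\omega)\dd x .
\end{equation}
The number $(1+\F_d(u))/2$ is the probability that a unit needle thrown at random has monochromatic ends. Minimizing \eqref{eq:F} is thus the maximum cut problem for the unit distance graph of $\R^d$. It is also the ground state problem for an isotropic antiferromagnet whose spins interact at distance one.

The simplest competitors are the \emph{periodic stripes} of width $\pi/k$,
\begin{equation}\label{eq:stripes}
u(x)=\sgn\cos(k\,e\cdot x+c),\qquad k>0,\quad e\in S^{d-1},\quad c\in\R .
\end{equation}
Their energy is
\begin{equation}\label{eq:ed}
e_d(k)=\frac8{\pi^2}\sodd\frac{\Omega_d(nk)}{n^2},\qquad
\Omega_d(k)=\int\cos(k\omega_1)\dd\sigma(\omega)=\Gamma\Big(\frac d2\Big)\Big(\frac2k\Big)^{\frac d2-1}J_{\frac d2-1}(k).
\end{equation}
Here and below, sums over odd $n$ run over $n=1,3,5,\dots$

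The problem was introduced by Bourgeat, Heinrich, Melotti and Robert, who settled the planar case.

\begin{theorem}[\cite{bhmr}]
The minimum of $\F_2$ is $-1/3$, and it is attained by periodic stripes of width $\sqrt3/2$.
\end{theorem}

Indeed, every unit equilateral triangle has a monochromatic side, and for these stripes it has only one. In \cite[Section 5.2]{bhmr} the problem is formulated for $d\ge3$, and lower bounds are derived from finite graphs such as the regular simplex. For large $d$ a much better bound follows from Plancherel's theorem:
\begin{equation}\label{eq:hoffman}
\F_d(u)\ge\min\Omega_d=\Omega_d(j_d)=:-\theta_d,
\end{equation}
where $j_d$ is the first positive zero of $J_{d/2}$. To our knowledge, the minimum of $\F_d$ had not been determined in any dimension $d\geq3$. Our main result determines it, together with the periodic minimizers, in all but finitely many dimensions.

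\begin{theorem}\label{thm:main}
There exists $d_0$ such that for all $d\ge d_0$ the function $e_d$ has a unique minimum point $k_d>0$, and
\[
\F_d(u)\ge e_d(k_d)\qquad\text{for every colouring $u$ of $\R^d$.}
\]
If $u$ is periodic with respect to a lattice of full rank, equality holds if and only if $u$ coincides a.e.\ with periodic stripes of width $\pi/k_d$. Moreover, as $d\to\infty$,
\begin{equation}\label{eq:asym}
k_d=j_d+o(1),\qquad e_d(k_d)=-\Big(\frac8{\pi^2}+o(1)\Big)\theta_d .
\end{equation}
\end{theorem}

In \cite{bhmr} it is also asked whether the lower bounds coming from finite graphs are sharp, which is proved there for two colours in the plane. For two colours in high dimension the answer is positive, and this gives a purely finite statement. By a unit distance graph we mean a graph whose vertices are points of $\R^d$ and whose edges all have length one.

\begin{theorem}\label{thm:finite}
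Let $d\ge\max\{d_0,5\}$ and $c_d=(1-e_d(k_d))/2$. Every finite unit distance graph in $\R^d$ with $m$ edges has a cut with at least $c_dm$ edges. The constant $c_d$ cannot be increased, even for graphs with vertices in $\Q^d$.
\end{theorem}

\begin{remark}
We do not compute $d_0$, and the dimensions $3\le d<d_0$ remain open. Uniqueness needs some assumption such as periodicity, since $\F_d$ does not see changes on sets of density zero. The uniform measure on $S^{d+1}$ projects onto the uniform measure on the unit ball of $\R^d$. Hence Theorem \ref{thm:main} in dimension $d+2$ shows that stripes are also optimal when all pairs of points of $\R^d$ at distance at most one are joined.
\end{remark}

For large $d$ the function $\Omega_d$ has a very narrow well at $j_d$, followed by a small oscillating tail. The proof of Theorem \ref{thm:main} has one estimate for each of these two features, and in both the constants do not depend on the dimension.
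\begin{itemize}
\item A colouring can place essentially at most $8/\pi^2$ of its Fourier mass in the well. The deficit with respect to this value controls the distance of the colouring from being locally striped (Proposition \ref{prop:rigidity}).
\item The same deficit controls \emph{linearly} how the rest of the Fourier mass differs from that of stripes (Proposition \ref{prop:stability}). A competitor therefore gains less in the tail than it loses in the well. This is what makes the result exact rather than asymptotic.
\end{itemize}

\subsection{Scientific context}

The bound \eqref{eq:hoffman} is the Euclidean form of the eigenvalue bound for the maximum cut \cite{mp}. The same number $\theta_d$, which is exponentially small in $d$, governs the spectral bounds for sets avoiding distance one and for the measurable chromatic number \cite{ov,bdov,bpt}. By \eqref{eq:asym}, for the maximum cut the spectral bound is asymptotically off by the factor $8/\pi^2$. For recent progress on proper colourings, and on the relation between arbitrary and measurable ones, see \cite{oai,davies,kkv}. Our passage to finite graphs does not use these works. It combines an exponential sum estimate of Magyar \cite{magyar} with a pigeonholing of scales in the spirit of \cite{bourgain,magyar}.

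Exact optimality of stripes in several dimensions has mostly been proved for energies in which a perimeter term competes with a repulsive kernel. Near the ferromagnetic threshold this was done in \cite{gs} on the lattice, in \cite{dr19} for anisotropic continuum models and in \cite{dr24} for isotropic ones. There the one-dimensional problem is handled by reflection positivity. Recently Reggiani treated the isotropic Ohta--Kawasaki and Yukawa energies, first for $d\le7$ by comparison kernels \cite{reg1} and then in every dimension by a calibration \cite{reg2}. These results do not apply to \eqref{eq:F}, which has no perimeter term and whose kernel has a sign-changing Fourier transform.

The closest work in method is \cite{reg2}. As there, we build vector fields from a potential of the competitor and from its gradient, and we add a divergence in order to complete squares in the Hessian. In our case the potential is a spectral projection of the colouring and the divergence comes from Bochner's identity. The quantity $v^2+|\nabla v|^2$ that we use is the classical $P$-function of the Helmholtz equation \cite{sperb}.

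\section{Notation and preliminary results}

The letters $C,c$ denote positive absolute constants, which may change from line to line. The constants implicit in $O(\cdot)$, $\lesssim$ and $\asymp$ are absolute as well. In particular, they never depend on the dimension or on the period.

Functions that are periodic with respect to a lattice $\Lambda$ of full rank are identified with functions on $\R^d/\Lambda$, and $\av f$ is the average of $f$ over this torus. We set $\|f\|_2^2=\av{|f|^2}$ and $\|f\|_{H^1}^2=\av{|f|^2+|\nabla f|^2}$, and we denote the dual of the latter norm by $\|\cdot\|_{H^{-1}}$. Products of complex functions or vectors are taken without conjugation. Matrices carry the Hilbert--Schmidt norm.

The \emph{spectral measure} of a periodic colouring $u=\sum_\xi\hat u(\xi)e^{i\xi\cdot x}$ is the probability measure
\[
\mu_u=\sum_\xi|\hat u(\xi)|^2\delta_{|\xi|^2}
\]
on $[0,\infty)$. For stripes of width $\pi$ it equals
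\[
\mu_*=\frac8{\pi^2}\sodd\frac{\delta_{n^2}}{n^2}.
\]
By Plancherel's theorem,
\begin{equation}\label{eq:planch}
\F_d(u)=\int\Omega_d(\sqrt s)\dd\mu_u(s).
\end{equation}

\begin{remark}\label{rmk:per}
Let $u$ be any colouring and let $u_L$ be the periodic extension of $u|_{Q_L}$. The average over $Q_L$ in \eqref{eq:F} differs from $\F_d(u_L)$ by at most $4d/L$. Hence a lower bound for $\F_d$ on periodic colourings holds for all colourings.
\end{remark}

We use the following classical properties of Bessel functions, see \cite[Chapters III, VII and XV]{watson}. One has $j_d>d/2$ and $2j_d/d\to1$. The function $\Omega_d$ tends to zero at infinity and solves
\begin{equation}\label{eq:ode}
\Omega_d''+\frac{d-1}k\Omega_d'+\Omega_d=0 .
\end{equation}
Since $\Omega_d'(k)=-\frac kd\Omega_{d+2}(k)$, it decreases on $[0,j_d]$ and $\Omega_d'(j_d)=0$. The interlacing of zeros gives $\theta_d>0$. By \eqref{eq:ode}, $\Omega_d^2+(\Omega_d')^2$ is nonincreasing.

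The next result is needed only for Theorem \ref{thm:finite}. For $n\in\N$ let $\sigma_n$ be the uniform probability measure on $\{x/n: x\in\Z^d,\ |x|=n\}$. Its Fourier transform $\hat\sigma_n(\xi)=\int e^{-2\pi i\xi\cdot\omega}\dd\sigma_n(\omega)$ is real and $n\Z^d$-periodic.

\begin{theorem}\label{thm:lattice}
Let $d\ge5$.
\begin{enumerate}[(i)]
\item (\cite{pomm}) The measures $\sigma_n$ converge weakly to $\sigma$ as $n\to\infty$.
\item (\cite[Proposition 1]{magyar}, see also \cite[Section 3.2]{lm}) For every $\eps>0$ there are $q\in\N$ and $K>0$ such that, for all large $n$, one has $|\hat\sigma_n(\xi)|\le\eps$ whenever $\dist(\xi,\frac nq\Z^d)>K$.
\end{enumerate}
\end{theorem}

\section{The one-dimensional problem}

Here we describe $\Omega_d$ for large $d$ and select the width of the candidate stripes. We look at the well through the function
\[
H_d(x)=\Omega_d(j_d+x)/\theta_d,\qquad x\ge-j_d.
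\]
The first lemma says that the well has width of order one, while it lies at distance of order $d$ from the origin. It also says that the tail is much smaller than the depth of the well.

\begin{lemma}\label{lem:bessel}
As $d\to\infty$, $H_d$ converges to $H(x)=-(1+x)e^{-x}$ in $C^2_{\mathrm{loc}}(\R)$. For all large $d$,
\begin{gather}
H_d(x)\ge-0.97\quad\text{if }|x|\ge\tfrac12,\qquad\qquad H_d(x)\ge0\quad\text{if }x\le-2,\label{eq:well}\\
|\Omega_d^{(i)}(k)|\le C\theta_d\,(j_d/k)^{(d-1)/12}\qquad\text{if }k\ge j_d\text{ and }0\le i\le4 .\label{eq:tail}
\end{gather}
\end{lemma}

\begin{proof}
\textbf{Step 1} We have $H_d(0)=-1$, $H_d'(0)=0$ and $H_d''+\frac{d-1}{j_d+x}H_d'+H_d=0$. The coefficient of $H_d'$ tends to $2$ locally uniformly, which gives the convergence.

For $x\le0$ the function $H_d$ is decreasing, and $H(-2)>0$, $H(-\frac12)=-\sqrt e/2>-0.97$. For $x\ge\frac12$ we have
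\[
H_d(x)^2\le H_d(\tfrac12)^2+H_d'(\tfrac12)^2\to\frac5{2e}<0.97^2 .
\]
This proves \eqref{eq:well}.

\textbf{Step 2} Write $\Omega=\Omega_d$ and $\gamma=(d-1)/k$. For $k\ge j_d>d/2$ the function
\[
\Phi=\Omega^2+(\Omega')^2+\tfrac\gamma2\Omega\Omega'
\]
lies between $\frac12$ and $\frac32$ times $\Omega^2+(\Omega')^2$. By \eqref{eq:ode} and $|\Omega\Omega'|\le(\Omega')^2+\frac14\Omega^2$,
\[
\Phi'=-\gamma\Big(\frac32(\Omega')^2+\frac12\Omega^2+\frac d{2k}\Omega\Omega'\Big)\le-\frac\gamma4\big(\Omega^2+(\Omega')^2\big)\le-\frac\gamma6\Phi .
\]
Hence $\Phi(k)\le\theta_d^2(j_d/k)^{(d-1)/6}$, which gives \eqref{eq:tail} for $i=0,1$. The other cases follow by differentiating \eqref{eq:ode}, since $|\gamma|+|\gamma'|+|\gamma''|\le C$ for $k\ge j_d$.
\end{proof}

At this stage we only need a critical point of $e_d$. That it is the unique global minimum point will come out of Section \ref{sec:proof}.

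\begin{corollary}\label{cor:kd}
For all large $d$ one can choose $k_d>0$ so that \eqref{eq:asym} holds and
\begin{equation}\label{eq:crit}
\sodd\frac{\Omega_d'(nk_d)}n=0 .
\end{equation}
\end{corollary}

\begin{proof}
If $|k-j_d|\le\frac12$ and $n\ge3$, then $nk\ge\frac{2n}3j_d\ge2j_d$. By \eqref{eq:tail}, the series \eqref{eq:ed} can be differentiated term by term in this range, and $e_d(j_d+x)/\theta_d\to\frac8{\pi^2}H(x)$ uniformly for $|x|\le\frac12$. The only minimum point of $H$ is $0$. It thus suffices to let $k_d$ minimize $e_d$ on $[j_d-\frac12,j_d+\frac12]$.
\end{proof}

\section{Preliminary lemmas}\label{sec:lemmas}

In this section the dimension $d\ge1$ is arbitrary, $u$ is a periodic colouring and $I\subset[\frac12,\frac32]$ is an interval containing $1$. We set
\[
m_i=\int_I(s-1)^i\dd\mu_u(s)\quad(i=0,1,2),\qquad
v=\frac\pi4\sum_{|\xi|^2\in I}\hat u(\xi)e^{i\xi\cdot x},\qquad R=-\Delta v-v .
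\]
For $u=\sgn\cos x_1$ this gives $v=\cos x_1$ and $R=0$. In general
\begin{equation}\label{eq:moments}
\av{uv}=\frac\pi4m_0,\qquad\av{v^2}=\frac{\pi^2}{16}m_0,\qquad\av{vR}=\frac{\pi^2}{16}m_1,\qquad\av{R^2}=\frac{\pi^2}{16}m_2 .
\end{equation}

Unless otherwise stated we assume $v\not\equiv0$. Then $v$ is a nonconstant real trigonometric polynomial, so $\{v=0\}$ and $\{\nabla v=0\}$ are null sets. We introduce an amplitude $\rho\geq0$ and a phase $t\in[0,\pi]$ by
\[
v=\rho\cos t,\qquad r:=|\nabla v|=\rho\sin t .
\]
On $\{r>0\}$ we put
\[
\nu=\frac{\nabla v}r,\qquad T=\nabla^2v-\Delta v\,\nu\otimes\nu,\qquad\kappa=\nu\cdot T\nu,\qquad\tau=T\nu-R\nu .
\]
Notice that $|\kappa|\le|T\nu|\le|T|$. From $\nabla r=\nabla^2v\,\nu=\tau-v\nu$ we get
\begin{equation}\label{eq:grad}
\nabla\rho=\sin t\;\tau,\qquad\nabla t=-\nu+\frac{\cos t}\rho\,\tau .
\end{equation}
The distance of $u$ from being locally striped will be measured by
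\begin{equation}\label{eq:defect}
E=|\rho-1|+|R|+\one_{\{\rho\le2\}}\sin t\,|T|,\qquad\E=\av{E^2}+\av{|v|-uv}.
\end{equation}
We fix once and for all a smooth function $\zeta=\zeta(\rho)$ with values in $[0,1]$, supported in $[\frac12,2]$ and equal to $1$ on $[\frac34,\frac32]$. We shall often use that
\begin{equation}\label{eq:easy}
|1-\zeta|\lesssim\min\{E,E^2\},\qquad|\zeta'|+|\zeta-\rho|+|\zeta/\rho-1|\lesssim E,\qquad\one_{\{\rho\le2\}}\sin t\,(|\kappa|+|\tau|)\lesssim E .
\end{equation}

For functions on the half plane $\{(v,r):r>0\}$, the subscripts $v,r$ denote Cartesian derivatives and the subscripts $\rho,t$ denote polar ones. Thus
\[
\partial_t=v\,\partial_r-r\,\partial_v,\qquad\partial_r=\sin t\,\partial_\rho+\frac{\cos t}\rho\,\partial_t .
\]
We call such a function $b$ \emph{admissible} if it is continuous, it is $C^1$ off $\{v=0\}$, and $|b|+\rho|b_\rho|+\sin t\,|b_t|$ is bounded. Our estimates come from the following two identities. The second is a weighted form of Bochner's formula.

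\begin{lemma}\label{lem:div}
Let $b,W$ be admissible and let $S=rb$. The fields $S\nu$ and $rW\,T\nu$, extended by zero to $\{r=0\}$, are Lipschitz on the torus, and a.e.
\begin{align}
\dv(S\nu)&=-S_t-RS_r+\kappa\,(S_r-S/r),\label{eq:div1}\\
\dv(rW\,T\nu)&=W|T|^2+rW_r|T\nu|^2-\kappa\,\frac{(r^2W)_t}r-\kappa R\,(2W+rW_r).\label{eq:div2}
\end{align}
In particular both right hand sides have zero average.
\end{lemma}

\begin{proof}
The fields are $b\nabla v$ and $WZ$, where $Z=\nabla^2v\nabla v-\Delta v\nabla v=rT\nu$ is smooth. Admissibility implies that $r$ times the gradients of $b$ and $W$ is bounded. So the two fields are locally Lipschitz on $\{r>0\}$ with bounded gradient, and they tend to zero with $r$. Hence they are Lipschitz.

Since $\nu\cdot\nabla r=\kappa+\Delta v$, we have
\[
\dv(b\nabla v)=(b+rb_r)\Delta v+r^2b_v+\kappa\,rb_r=S_r\Delta v+rS_v+\kappa(S_r-S/r).
\]
Inserting $\Delta v=-v-R$ gives \eqref{eq:div1}. Next,
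\[
\dv Z=|\nabla^2v|^2-(\Delta v)^2=|T|^2+2\kappa\Delta v,\qquad
\nabla W\cdot Z=\kappa\,r^2W_v+rW_r\big(|T\nu|^2+\kappa\Delta v\big).
\]
Together with $(r^2W)_t/r=v(2W+rW_r)-r^2W_v$, this gives \eqref{eq:div2}.
\end{proof}

We shall apply these identities to functions of the phase of the following kind.

\begin{definition}
A \emph{profile} is a function $A:[0,\pi]\to\mathbb C$ which agrees on $[0,\frac\pi2)$ with an even function of class $C^\infty([-\frac\pi2,\frac\pi2])$, and which is either \emph{symmetric}, $A(\pi-t)=A(t)$, or \emph{antisymmetric}, $A(\pi-t)=-A(t)$. We write $\|A\|$ for the $C^3$ norm of this even function and $A(\frac\pi2)$ for its value at $\frac\pi2$.
\end{definition}

On functions of the phase the Laplacian acts as $\partial_t^2$, up to an error which is small in $H^{-1}$.

\begin{lemma}\label{lem:intertwine}
Let $A$ be an antisymmetric profile with $A(\frac\pi2)=0$, and let $U=\zeta(\rho)A(t)$. Then $U$ is Lipschitz and
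\[
\|\Delta U-\zeta A''(t)\|_{H^{-1}}\lesssim\|A\|\,\E^{1/2}.
\]
\end{lemma}

\begin{proof}
Assume $\|A\|=1$. The function $A$ is $C^1$ on $[0,\pi]$. Since $A'(0)=0$, Taylor's formula and the symmetry give
\[
|A'|+\Big|A''\cos t-\frac{A'}{\sin t}\Big|\lesssim\sin t .
\]
The function $U$ is a Lipschitz function of $(v,r)$, and by \eqref{eq:grad}
\begin{equation}\label{eq:gradU}
\nabla U=-\zeta A'\nu+\Big(\zeta'A\sin t+\frac\zeta\rho A'\cos t\Big)\tau .
\end{equation}
The last term is $O(E)$ by \eqref{eq:easy}, so its divergence is $O(\E^{1/2})$ in $H^{-1}$.

To the first term we apply \eqref{eq:div1} with $S=\zeta A'$. The function $S/r$ is admissible, $S_t=\zeta A''$, $|S_r|\lesssim1$, and
\[
S_r-S/r=\zeta'A'\sin t+\frac\zeta\rho\Big(A''\cos t-\frac{A'}{\sin t}\Big)=O(\one_{\{\rho\le2\}}\sin t).
\]
Therefore $\dv(-\zeta A'\nu)=\zeta A''+O(E)$, and the lemma follows.
\end{proof}

The next lemma concerns three averages that one would expect to differ from their values on stripes by $O(\E^{1/2})$. In fact the difference is $O(\E)$, except for a multiple of $\av{vR}$ which corresponds to a change of the width of the stripes.

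\begin{lemma}\label{lem:linear}
The following estimates hold.
\begin{enumerate}[(i)]
\item If $h$ is an antisymmetric profile with $h(0)=0$, then $|\av{\zeta\kappa\,h(t)}|\lesssim\|h\|\,\E$.
\item If $h$ is an antisymmetric profile with $h(\frac\pi2)=0$, and $h_1=\frac4\pi\int_0^{\pi/2}h(t)\cos t\dd t$, then
\[
|\av{R\,h(t)}-h_1\av{vR}|\lesssim\|h\|\,\|R\|_2\,\E^{1/2}\le\|h\|\,\E.
\]
\item If $G$ is a symmetric profile, there are numbers $\alpha_0,\alpha_1$, depending only on $G$, such that
\[
|\av{G(t)}-\alpha_0-\alpha_1\av{vR}|\lesssim\|G\|\,\E .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that the profiles have norm one.

(i) Since $|h|\lesssim\sin^2t$, the function $B(t)=\int_0^th(x)\sin x\dd x$ satisfies $B(\pi-t)=B(t)$, $|B|\lesssim\sin^4t$ and $|B'|\lesssim\sin^3t$. Hence $W=\zeta B/(\rho\sin^2t)$ is admissible, and
\[
|W|+|rW_r|\lesssim\one_{\{\rho\le2\}}\sin^2t,\qquad(r^2W)_t/r=\zeta h .
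\]
All terms on the right of \eqref{eq:div2} other than $\zeta\kappa h$ are thus $O(E^2)$.

(ii) We have $h=\sodd h_n\cos nt$ with $h_n=\frac4\pi\int_0^{\pi/2}h\cos nt\dd t$. Integrating by parts three times and using $h(\frac\pi2)=h'(0)=0$, we find $|h_n|\lesssim n^{-3}$.

Let $n\ge3$ be odd. The frequencies of $R$ satisfy $|\xi|^2\le\frac32$, so there is a trigonometric polynomial $f_n$ with $(\Delta+n^2)f_n=R$ and $\|f_n\|_{H^1}\lesssim n^{-2}\|R\|_2$. By Lemma \ref{lem:intertwine},
\[
|\av{R\,\zeta\cos nt}|\le\|f_n\|_{H^1}\,\|(\Delta+n^2)(\zeta\cos nt)\|_{H^{-1}}\lesssim n\,\|R\|_2\,\E^{1/2}.
\]
Since $\sum n|h_n|\lesssim1$, we obtain $\av{R\zeta h}=h_1\av{R\zeta\cos t}+O(\|R\|_2\E^{1/2})$. It remains to observe that $\zeta h=h+O(E)$ and $\zeta\cos t=v+O(E)$.

(iii) Subtracting a constant, we may assume $\int_0^{\pi/2}G=0$. Then $P(t)=\int_0^tG$ satisfies $P(\pi-t)=-P(t)$. As $P(t)/t=\int_0^1G(xt)\dd x$, the function $h=G\cos t-P/\sin t$ is an antisymmetric profile with $h(0)=0$ and $\|h\|\lesssim1$.

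We apply \eqref{eq:div1} with $S=\zeta P$, for which $S/r$ is admissible. Here $S_t=\zeta G=G+O(E^2)$, and by \eqref{eq:easy}
\begin{align*}
RS_r&=R\Big(\zeta'P\sin t+\frac\zeta\rho G\cos t\Big)=R\,G\cos t+O(E^2),\\
\kappa(S_r-S/r)&=\kappa\Big(\zeta'P\sin t+\frac\zeta\rho h\Big)=\zeta\kappa h+O(E^2).
\end{align*}
Hence $\av G=\av{\zeta\kappa h}-\av{R\,G\cos t}+O(\E)$, and we conclude by (i) and (ii).
\end{proof}

We can now bound the Fourier mass that a colouring puts near a sphere. The bound is sharp, and the deficit in it dominates $\E$.

\begin{proposition}[Rigidity]\label{prop:rigidity}
There is an absolute constant $M\geq1$ such that
\begin{equation}\label{eq:deficit}
D_I(u):=\frac8{\pi^2}-m_0+Mm_2
\end{equation}
is nonnegative for every periodic colouring $u$, and $\E\lesssim D_I(u)$ whenever $v\not\equiv0$. If $D_I(u)=0$, then $u$ coincides a.e.\ with periodic stripes of width $\pi$.
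\end{proposition}

\begin{proof}
If $v\equiv0$ then $D_I(u)=8/\pi^2$, so let $v\not\equiv0$.

\textbf{Step 1} By \eqref{eq:moments} and $\av{\rho^2}=2\av{v^2}+\av{vR}$,
\begin{align}
\frac{\pi^2}{16}\Big(\frac8{\pi^2}-m_0\Big)&=\frac12+\av{v^2}-\frac\pi2\av{uv}\notag\\
&=\frac12\av{(\rho-1)^2}+\frac\pi2\av{|v|-uv}-\frac12\av{vR}+\frac\pi2\av{\tfrac2\pi\rho-|v|}.\label{eq:step1}
\end{align}
To compute the last average we use \eqref{eq:div1} with $S=\rho P(t)$, where $P(t)=\int_0^t(\frac2\pi-|\cos x|)\dd x$. One has $P=\frac2\pi t-\sin t$ on $[0,\frac\pi2]$ and $P(\pi-t)=-P(t)$, so $S/r=P/\sin t$ is admissible. Moreover $S_t=\frac2\pi\rho-|v|$. The functions $h=S_r$ and $a=S_r-S/r$ depend only on $t$ and are antisymmetric. On $[0,\frac\pi2]$ they are given by
\[
h(t)=\frac2\pi(t\sin t+\cos t)-1,\qquad a(t)=p(t)\frac{\cos t}{\sin t},\qquad p(t):=\frac2\pi(\sin t-t\cos t).
\]
Thus $h$ is a profile with $h(\frac\pi2)=0$ and $h_1=\frac4\pi(\frac34-1)=-\frac1\pi$. By \eqref{eq:div1} and Lemma \ref{lem:linear}(ii),
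\[
\av{\tfrac2\pi\rho-|v|}=\av{\kappa a}-\av{Rh}=\av{\kappa a}+\frac1\pi\av{vR}+O(\|R\|_2\E^{1/2}).
\]
The terms containing $\av{vR}$ cancel in \eqref{eq:step1}, and we are left with
\begin{equation}\label{eq:step1b}
\frac{\pi^2}{16}\Big(\frac8{\pi^2}-m_0\Big)=\frac12\av{(\rho-1)^2}+\frac\pi2\av{|v|-uv}+\frac\pi2\av{\kappa a}+O(\|R\|_2\E^{1/2}).
\end{equation}

\textbf{Step 2} We choose a weight $W$ for which \eqref{eq:div2} turns $\av{\kappa a}$ into a positive quantity, up to small errors. Let
\[
Y(t)=\frac1{\sin t}\int_0^ta(x)\sin x\dd x,\qquad\text{so that }Y(\pi-t)=Y(t).
\]
On $[0,\frac\pi2]$ we have $p'=\frac2\pi t\sin t\asymp t^2$ and $p\asymp t^3$. An integration by parts gives
\[
Y'(t)=\frac{\cos t}{\sin^2t}\Big(p(t)\sin t-\int_0^tp(x)\cos x\dd x\Big)=\frac{\cos t}{\sin^2t}\int_0^tp'(x)\sin x\dd x .
\]
By symmetry, on the whole of $[0,\pi]$,
\begin{equation}\label{eq:Y}
Y\asymp\sin^3t,\qquad Y'\cos t\asymp\sin^2t\cos^2t,\qquad|a|\lesssim\sin^2t\,|\cos t| .
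\end{equation}
For $\delta\in(0,1)$, to be fixed below, set
\[
\psi(\rho)=\frac{(1+\delta)\rho}{\rho+\delta},\qquad W=\frac{\psi(\rho)Y(t)}r,\qquad V=W+rW_r=\psi'Y\sin t+\frac\psi\rho Y'\cos t .
\]
Then $W=(1+\delta)Y/((\rho+\delta)\sin t)$ is admissible and $(r^2W)_t/r=\psi a$. By \eqref{eq:Y}, with constants independent of $\delta$,
\begin{equation}\label{eq:WV}
W\asymp\frac{\sin^2t}{\rho+\delta},\qquad V\asymp\frac{\delta\sin^4t}{(\rho+\delta)^2}+\frac{\sin^2t\cos^2t}{\rho+\delta},\qquad\text{and so}\qquad\frac{\delta\sin^2t}{(\rho+\delta)^2}\lesssim V\lesssim W .
\end{equation}
Since $1-\psi=\delta(1-\rho)/(\rho+\delta)$, it follows that
\begin{equation}\label{eq:young}
\frac{(1-\psi)^2a^2}V\lesssim\frac{\delta^2(\rho-1)^2}{\rho+\delta}\le\delta(\rho-1)^2,\qquad\frac{(W+V)^2}V\lesssim\frac1\delta .
\end{equation}

\textbf{Step 3} Averaging \eqref{eq:div2} gives
\[
\av{\kappa a}=\av{W(|T|^2-|T\nu|^2)+V|T\nu|^2-\kappa R(W+V)+\kappa(1-\psi)a}.
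\]
We apply Young's inequality to the last two terms, spending $\frac14V\kappa^2\le\frac14V|T\nu|^2$ on each. By \eqref{eq:WV} and \eqref{eq:young},
\begin{align*}
\av{\kappa a}&\ge\av{W(|T|^2-|T\nu|^2)+\tfrac12V|T\nu|^2}-C\delta\av{(\rho-1)^2}-\frac C\delta\av{R^2}\\
&\ge c\delta\av{\one_{\{\rho\le2\}}\sin^2t\,|T|^2}-C\delta\av{(\rho-1)^2}-\frac C\delta\av{R^2}.
\end{align*}
We now fix $\delta$, an absolute constant, so that $\frac\pi2C\delta\le\frac14$. Then \eqref{eq:step1b} yields, with new absolute constants,
\[
\frac{\pi^2}{16}\Big(\frac8{\pi^2}-m_0\Big)\ge c\,\E-C\av{R^2}-C\|R\|_2\E^{1/2}\ge\frac c2\,\E-M\av{R^2}.
\]
By \eqref{eq:moments}, this is the inequality $\E\lesssim D_I(u)$.

\textbf{Step 4} If $D_I(u)=0$, then $\E=0$. Hence $u=\sgn v$ a.e., $\rho\equiv1$, $R\equiv0$, and $T=0$ on $\{r>0\}$. On this set $\nabla\nu=r^{-1}(\mathrm{Id}-\nu\otimes\nu)\nabla^2v=0$, and $\nabla t=-\nu$ by \eqref{eq:grad}. So on some ball $v=\cos t=\cos(e\cdot x+c)$ with $|e|=1$. By analyticity this holds everywhere.
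\end{proof}

Next we compare $u$ with $\sgn v$. Displacing the interfaces by a distance $\eps$ changes $u$ by $\eps^{1/2}$ in $L^2$, while it costs only $\eps^2$ in $\E$. For this reason we work in $H^{-1}$, where the following trace-type inequality is available.

\begin{lemma}\label{lem:trace}
The function $w=u-\sgn v$ satisfies $\av{|w||v|}\le\E$ and $\|w\|_{H^{-1}}^2\lesssim\E$.
\end{lemma}

\begin{proof}
The first bound holds because $|w||v|=|v|-uv$. Let $f=(1-\Delta)^{-1}w$ and $N=\|w\|_{H^{-1}}$, so that $N^2=\av{wf}=\|f\|_{H^1}^2$. Since $|w|\le2$, the function $f$ is $C^1$, and $|f|\le2$ by the maximum principle.

Let $K\ge4$. Where $|f|>K|v|$ we have $|v|\le\frac12$, hence either $r\ge\frac12$ or $\rho\le\frac34$. Therefore
\begin{equation}\label{eq:wf}
wf\le K|w||v|+2(|f|-K|v|)_+\le K|w||v|+8r^2(|f|-K|v|)_++64(\rho-1)^2 .
\end{equation}
The Lipschitz function $\Theta=\int_0^v(|f|-K|y|)_+\dd y$ satisfies
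\[
|\Theta|\le\frac{f^2}K,\qquad\big|\nabla\Theta-(|f|-K|v|)_+\nabla v\big|\le\frac{|f||\nabla f|}K .
\]
Since $\av{\nabla\Theta\cdot\nabla v}=\av{\Theta(v+R)}$ and $|f|(\rho+|R|)\le|f|+2E$, we obtain
\[
\av{r^2(|f|-K|v|)_+}\le\frac1K\av{f^2(\rho+|R|)+\rho|f||\nabla f|}\le\frac CK\,(N^2+\E).
\]
Averaging \eqref{eq:wf} gives $N^2\le(K+64)\E+\frac CK(N^2+\E)$. We conclude by taking for $K$ a large absolute constant.
\end{proof}

The last result of this section says that $\mu_u$ is determined by $m_1$, up to an error which is linear in the deficit. For $\varphi\in C^4(\R)$ let
\[
\|\varphi\|_*=\sum_{i=0}^4\int_\R(1+|s|)^9|\varphi^{(i)}(s)|\dd s .
\]

\begin{proposition}[Stability]\label{prop:stability}
There is an absolute constant $C_*$ such that, for every periodic colouring $u$ and every $\varphi\in C^4(\R)$ with $\|\varphi\|_*<\infty$,
\begin{equation}\label{eq:stability}
\Big|\int\varphi\dd\mu_u-\int\varphi\dd\mu_*-m_1\sodd\varphi'(n^2)\Big|\le C_*\|\varphi\|_*\,D_I(u).
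\end{equation}
\end{proposition}

\begin{proof}
Let $\mathcal L(\varphi)$ be the expression inside the absolute value. If $v\equiv0$, then $m_1=0$ and $D_I(u)=8/\pi^2$, and the claim follows from $\sup|\varphi|\le\|\varphi\|_*$. Let then $v\not\equiv0$. We first prove that for $z\in\mathbb C$ with $0<|\im z|\le1$,
\begin{equation}\label{eq:res}
|\mathcal L(\varphi_z)|\lesssim N_z^3\,D_I(u),\qquad\text{where }\varphi_z(s)=\frac1{s-z},\quad N_z=\frac{(1+|z|)^3}{|\im z|}.
\end{equation}
Notice that $|\varphi_z(s)|\lesssim N_z/(1+s)$ for $s\geq0$. Thus $\mathcal R_z=(-\Delta-z)^{-1}$ maps $H^{-1}$ to $H^1$ with norm $O(N_z)$.

\textbf{Step 1} We approximate $\mathcal R_zu$ by a function of the phase. Let $A$ solve
\[
-A''-zA=1\quad\text{on }[-\tfrac\pi2,\tfrac\pi2],\qquad A(\pm\tfrac\pi2)=0 .
\]
The solution is even, and $\|A\|_{L^2}\lesssim1/|\im z|$ by self-adjointness. The equation and the Sobolev embedding give $\|A\|_{C^1}\lesssim(1+|z|)/|\im z|$, and then $\|A\|_{C^4}\lesssim N_z$. We regard $A$ as an antisymmetric profile, so that $-A''-zA=\sgn\cos t$ on $[0,\pi]$.

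Let $U=\zeta A(t)$ and $f=u-(-\Delta-z)U$. Then
\[
f=w+(1-\zeta)\sgn v+(\Delta U-\zeta A''),
\]
so $\|f\|_{H^{-1}}\lesssim N_z\E^{1/2}$ by Lemmas \ref{lem:intertwine} and \ref{lem:trace}. Using twice the identity $\mathcal R_zu=U+\mathcal R_zf$, we get
\begin{equation}\label{eq:var}
\int\varphi_z\dd\mu_u=\av{u\,\mathcal R_zu}=\av{uU}+\av{fU}+\av{f\,\mathcal R_zf}=\av{2uU-\nabla U\cdot\nabla U+zU^2}+O(N_z^3\E).
\end{equation}

\textbf{Step 2} We expand the last average. Since $A(\frac\pi2)=0$ and $\rho\ge\frac12$ on the support of $\zeta$, we have $|U|\lesssim N_z|v|$. Hence $\av{wU}=O(N_z\E)$. From \eqref{eq:gradU}, \eqref{eq:easy} and $\nu\cdot\tau=\kappa-R$ it follows that
\[
\nabla U\cdot\nabla U=(A')^2-2\zeta\kappa h+2Rh+O(N_z^2E^2),\qquad h:=(A')^2\cos t .
\]
Therefore
\[
\av{2uU-\nabla U\cdot\nabla U+zU^2}=\av{G(t)}+2\av{\zeta\kappa h}-2\av{Rh}+O(N_z^2\E),
\]
where $G=2A\sgn\cos t-(A')^2+zA^2$. Here $G$ is a symmetric profile, $h$ is an antisymmetric profile vanishing at $0$ and at $\frac\pi2$, and $\|G\|+\|h\|\lesssim N_z^2$. By Lemma \ref{lem:linear}, \eqref{eq:moments}, \eqref{eq:var} and Proposition \ref{prop:rigidity},
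\begin{equation}\label{eq:beta}
\int\varphi_z\dd\mu_u=\beta_0(z)+\beta_1(z)m_1+O(N_z^3D_I(u)),
\end{equation}
where $\beta_0,\beta_1$ depend only on $z$, and not on $d$, $u$ or $I$.

To identify them, we apply \eqref{eq:beta} with $d=1$, $I=[\frac12,\frac32]$ and $u=\sgn\cos(\sqrt s\,x)$, for $s$ close to $1$. In this case $m_1=\frac8{\pi^2}(s-1)$ and $D_I(u)=\frac{8M}{\pi^2}(s-1)^2$, while the left hand side equals $\frac8{\pi^2}\sodd n^{-2}\varphi_z(n^2s)$. Comparing the values and the derivatives at $s=1$ gives
\[
\beta_0(z)=\int\varphi_z\dd\mu_*,\qquad\beta_1(z)=\sodd\varphi_z'(n^2).
\]
This proves \eqref{eq:res}.

\textbf{Step 3} We pass to general $\varphi$ by the Helffer--Sj\"ostrand formula \cite{hs}. Fix $\chi_0\in C_c^\infty(-1,1)$ equal to $1$ near $0$, and set
\[
\tilde\varphi(x+iy)=\chi_0(y)\sum_{l=0}^3\varphi^{(l)}(x)\frac{(iy)^l}{l!},\qquad\text{so that}\qquad|\partial_{\bar z}\tilde\varphi|\lesssim\one_{\{|y|\le1\}}|y|^3\sum_{l=0}^4|\varphi^{(l)}(x)| .
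\]
In particular $\int|\partial_{\bar z}\tilde\varphi|N_z^3\dd x\dd y\lesssim\|\varphi\|_*$. The Cauchy--Pompeiu formula gives
\[
\varphi(s)=\frac1\pi\int\partial_{\bar z}\tilde\varphi(z)\,\varphi_z(s)\dd x\dd y\qquad(s\in\R),
\]
first for compactly supported $\varphi$ and then, by truncation, whenever $\|\varphi\|_*<\infty$. The bound $|\varphi_z'(s)|=|\varphi_z(s)|^2\lesssim N_z^2/(1+s)^2$ for $s\ge0$ allows us to differentiate under the integral sign and to exchange $\mathcal L$ with the integral. Thus \eqref{eq:stability} follows from \eqref{eq:res}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Choice of the parameters}\label{ss:param}

The order of the following choices matters: only the last item involves the dimension.
\begin{enumerate}
\item Let $M$ and $C_*$ be the constants of Propositions \ref{prop:rigidity} and \ref{prop:stability}.
\item Fix $\eta\in(0,\frac12)$ with $M\eta^2\le\frac1{100}$, and let $I=[1-\eta,1+\eta]$.
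\item Fix a smooth $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,1+\frac\eta2]$ and $\chi=1$ on $[1+\eta,\infty)$.
\item For large $d$, with $k_d$ as in Corollary \ref{cor:kd}, define
\[
g(s)=\frac{\Omega_d(k_d\sqrt s)}{\theta_d},\qquad\lambda=-g(1),\qquad\varphi=\chi g,
\]
where $\varphi$ is extended by zero to $s<0$.
\end{enumerate}
Since $k_d/j_d\to1$, for large $d$ and all $s\ge1+\frac\eta2$ we have $k_d\sqrt s\ge j_ds^{1/4}$. For such $s$, \eqref{eq:tail} and the chain rule give
\[
|g^{(i)}(s)|\lesssim d^4s^{-(d-1)/48},\qquad0\le i\le4 .
\]
Moreover \eqref{eq:crit} says that $\sodd g'(n^2)=0$, that is,
\begin{equation}\label{eq:balance}
g'(1)+\sodd\varphi'(n^2)=0 .
\end{equation}
Recalling that $g(1)=H_d(k_d-j_d)$, we conclude that
\begin{equation}\label{eq:limits}
\|\varphi\|_*\to0,\qquad g'(1)\to0,\qquad\lambda\to1\qquad\text{as }d\to\infty .
\end{equation}

\subsection{Decomposition of the symbol}

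We claim that, for all large $d$, the function $g$ lies above the sum of its tail and a truncated parabola:
\begin{equation}\label{eq:minorant}
g\ge\varphi+\one_I\,\Pi\quad\text{on }[0,\infty),\qquad\text{where }\Pi(s)=-\lambda+g'(1)(s-1)+\lambda M(s-1)^2 .
\end{equation}
By \eqref{eq:limits} and the choice of $\eta$, we may assume $\Pi\le-0.98$ on $I$. Write $x=k_d\sqrt s-j_d$, so that $g(s)=H_d(x)$. There are four cases.
\begin{itemize}
\item If $s>1+\eta$, then $g=\varphi$.
\item If $s<1-\eta$, then $\varphi=0$, and $x\le-2$ for large $d$. So $g\ge0$ by \eqref{eq:well}.
\item If $s\in I$ and $|x|\ge\frac12$, then $g-\varphi=(1-\chi)g\ge-0.97>\Pi$ by \eqref{eq:well}.
\item The values of $s$ with $|x|\le\frac12$ form an interval which contains $1$ and shrinks to $\{1\}$ as $d\to\infty$. On it $\varphi=0$ and
\[
g''(s)=\frac{k_d^2}{4s}\Big(H_d''(x)-\frac{H_d'(x)}{k_d\sqrt s}\Big).
\]
Since $H''(x)=(1-x)e^{-x}$ is positive on $[-\frac12,\frac12]$, Lemma \ref{lem:bessel} shows that $g''\ge2\lambda M$ on this interval for large $d$. Hence $g\ge\Pi$ there, by Taylor's formula.
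\end{itemize}
This proves the claim. We choose $d_0$ so that, for all $d\ge d_0$, the statements above hold and $\lambda-C_*\|\varphi\|_*\ge\frac12$.

\subsection{Conclusion of the proof}

\textbf{Step 1} Let $d\ge d_0$, let $u$ be a periodic colouring and set $\tilde u(x)=u(x/k_d)$. Let $m_0,m_1,m_2$ be the moments associated with $\tilde u$ and $I$, and let $D=D_I(\tilde u)$. By \eqref{eq:planch}, \eqref{eq:minorant} and \eqref{eq:deficit},
\[
\frac{\F_d(u)}{\theta_d}=\int g\dd\mu_{\tilde u}\ge-\frac{8\lambda}{\pi^2}+\lambda D+g'(1)m_1+\int\varphi\dd\mu_{\tilde u}.
\]
We bound the last integral by Proposition \ref{prop:stability}. The terms containing $m_1$ cancel because of \eqref{eq:balance}, and
\[
-\frac{8\lambda}{\pi^2}+\int\varphi\dd\mu_*=\int g\dd\mu_*=\frac{e_d(k_d)}{\theta_d}.
\]
Therefore
\begin{equation}\label{eq:final}
\F_d(u)\ge e_d(k_d)+\theta_d\big(\lambda-C_*\|\varphi\|_*\big)D\ge e_d(k_d)+\frac{\theta_d}2D .
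\end{equation}

\textbf{Step 2} By Proposition \ref{prop:rigidity} we have $D\ge0$. So $\F_d(u)\ge e_d(k_d)$ for periodic colourings, and by Remark \ref{rmk:per} for all colourings.

If a periodic $u$ attains equality, then $D=0$. Hence $\tilde u$ consists of stripes of width $\pi$, and $u$ of stripes of width $\pi/k_d$. Conversely, such stripes have energy $e_d(k_d)$. Applying this to stripes of any other width shows that $k_d$ is the unique minimum point of $e_d$. Finally, \eqref{eq:asym} was proved in Corollary \ref{cor:kd}. \qed

\section{Proof of Theorem \ref{thm:finite}}

\textbf{Step 1} Colour $\R^d$ by \eqref{eq:stripes} with $k=k_d$, choosing $e\in S^{d-1}$ and $c\in[0,2\pi)$ independently and uniformly. Each pair of points at distance one receives different colours with probability $c_d$. The first assertion follows by taking expectations.

\textbf{Step 2} To prove optimality we first construct a weighted graph on a finite torus. Fix $\eps\in(0,\frac14)$ and let $q,K$ be as in Theorem \ref{thm:lattice}(ii). Enlarging $K$, we may assume $|\Omega_d(2\pi k)|\le\eps$ for $k>K$. Fix an integer $\ell\ge d/\eps$. For a large integer $n>2K$ put $n_j=nq^j$, $0\le j\le\ell$, and
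\[
X=(n_\ell^{-1}\Z/\ell\Z)^d .
\]
The characters of $X$ are the functions $e^{2\pi i\xi\cdot x}$ with $\xi\in(\ell^{-1}\Z/n_\ell\Z)^d$. For $u:X\to\{-1,1\}$ we normalize the Fourier coefficients so that $\sum|\hat u(\xi)|^2=1$. For $1\le j\le\ell$ let
\[
F_j(u)=\frac1{|X|}\sum_{x\in X}\int u(x)u(x+\omega)\dd\sigma_{n_j}(\omega)=\sum_\xi|\hat u(\xi)|^2\hat\sigma_{n_j}(\xi).
\]
We claim that, if $n$ is large enough, then for every $u$
\begin{equation}\label{eq:claim}
\frac1\ell\sum_{j=1}^\ell F_j(u)\ge e_d(k_d)-5\eps .
\end{equation}

The sets $B_j=\{\xi:\dist(\xi,n_j\Z^d)\le K\}$ decrease with $j$. By Theorem \ref{thm:lattice}(ii), the frequencies outside $B_{j-1}$ contribute at least $-\eps$ to $F_j(u)$. The sets $B_{j-1}\setminus B_j$ are disjoint, so together they contribute at least $-1/\ell\ge-\eps$ to the left hand side of \eqref{eq:claim}. It remains to show that $B_j$ contributes at least $e_d(k_d)-3\eps$ to $F_j(u)$.

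For $y\in X$ let $u_y$ be the restriction of $u(y+\cdot)$ to the subgroup $(n_j^{-1}\Z/\ell\Z)^d$. Its Fourier coefficients are
\[
\hat u_y(\xi_0)=\sum_{\xi\equiv\xi_0\ (\mathrm{mod}\ n_j)}\hat u(\xi)e^{2\pi i\xi\cdot y}.
\]
By orthogonality and the periodicity of $\hat\sigma_{n_j}$, the contribution of $B_j$ is the average over $y$ of
\begin{equation}\label{eq:low}
\sum_{\xi_0\in\ell^{-1}\Z^d,\ |\xi_0|\le K}|\hat u_y(\xi_0)|^2\,\hat\sigma_{n_j}(\xi_0).
\end{equation}
Extend $u_y$ to an $\ell\Z^d$-periodic colouring $\bar u_y$ of $\R^d$ which is constant on the grid cubes of side $1/n_j$. The coefficient of $e^{2\pi i\xi_0\cdot x}$ in $\bar u_y$ has squared modulus
\[
|\hat u_y(\xi_0)|^2\prod_{i=1}^d\Big(\frac{\sin(\pi\xi_{0,i}/n_j)}{\pi\xi_{0,i}/n_j}\Big)^2 .
\]
For large $n$ and all $|\xi_0|\le K$, the product lies in $[1-\eps,1]$, and $|\hat\sigma_{n_j}(\xi_0)-\Omega_d(2\pi|\xi_0|)|\le\eps$ by Theorem \ref{thm:lattice}(i). By \eqref{eq:planch} and the choice of $K$, the sum \eqref{eq:low} is then at least $\F_d(\bar u_y)-3\eps$. By Theorem \ref{thm:main} this is at least $e_d(k_d)-3\eps$, which proves \eqref{eq:claim}.

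\textbf{Step 3} Finally we cut the torus open and remove the weights by random sampling. Identify $X$ with $n_\ell^{-1}\Z^d\cap[0,\ell)^d\subset\Q^d$. Let $\bar\sigma=\frac1\ell\sum_{j=1}^\ell\sigma_{n_j}$, and let $1/N$ be the mass of its largest atom. By Theorem \ref{thm:lattice}(i), $N\to\infty$ as $n\to\infty$. Join each pair $\{x,y\}\subset X$ independently with probability $N\bar\sigma(\{y-x\})$, the difference being taken in $\R^d$. This produces a random unit distance graph.

Put $m=N|X|/2$. For $\omega$ in the support of $\bar\sigma$, the fraction of points $x\in X$ with $x+\omega\notin[0,\ell)^d$ is at most $d/\ell\le\eps$. So the expected number of edges lies in $[(1-\eps)m,m]$. By \eqref{eq:claim}, the expected size of any fixed cut is at most $(c_d+3\eps)m$.

By Chernoff's inequality, each of these at most $2^{|X|}+1$ random variables differs from its mean by more than $\eps m$ with probability at most $2\exp(-\eps^2N|X|/6)$. For large $n$ the sum of these probabilities is less than one. Hence there is a unit distance graph in $\Q^d$ with at least $(1-2\eps)m$ edges, all of whose cuts have at most $(c_d+4\eps)m$ edges. Since $\eps$ is arbitrary, $c_d$ cannot be increased. \qed

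\begin{thebibliography}{BDOV14}

\bibitem[BDOV14]{bdov} C. Bachoc, E. DeCorte, F. M. de Oliveira Filho, F. Vallentin. Spectral bounds for the independence ratio and the chromatic number of an operator. \emph{Israel J. Math.} 202 (2014).

\bibitem[BPT15]{bpt} C. Bachoc, A. Passuello, A. Thiery. The density of sets avoiding distance 1 in Euclidean space. \emph{Discrete Comput. Geom.} 53 (2015).

\bibitem[Bou86]{bourgain} J. Bourgain. A Szemer\'edi type theorem for sets of positive density in $\R^k$. \emph{Israel J. Math.} 54 (1986).

\bibitem[BHMR15]{bhmr} T. Bourgeat, M. Heinrich, P. Melotti, J.-M. Robert. A probabilistic Hadwiger--Nelson problem. arXiv:1501.02441.

\bibitem[DR19]{dr19} S. Daneri, E. Runa. Exact periodic stripes for minimizers of a local/nonlocal interaction functional in general dimension. \emph{Arch. Ration. Mech. Anal.} 231 (2019).

\bibitem[DR24]{dr24} S. Daneri, E. Runa. A rigorous approach to pattern formation for isotropic isoperimetric problems with competing nonlocal interactions. arXiv:2406.13773.

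\bibitem[Dav26]{davies} J. Davies. Measurable obstructions for unmeasurable colourings. arXiv:2610.12301.

\bibitem[GS16]{gs} A. Giuliani, R. Seiringer. Periodic striped ground states in Ising models with competing interactions. \emph{Comm. Math. Phys.} 347 (2016).

\bibitem[HS89]{hs} B. Helffer, J. Sj\"ostrand. \'Equation de Schr\"odinger avec champ magn\'etique et \'equation de Harper. In \emph{Schr\"odinger Operators}, Lecture Notes in Physics 345, Springer, 1989.

\bibitem[KKV26]{kkv} M. Koshelev, A. Kupavskii, V. Voronov. Ordinary and measurable colorings of Euclidean three-space. arXiv:2610.18907.

\bibitem[LM15]{lm} N. Lyall, \'A. Magyar. Distances and trees in dense subsets of $\Z^d$. arXiv:1509.09298.

\bibitem[Mag08]{magyar} \'A. Magyar. On distance sets of large sets of integer points. \emph{Israel J. Math.} 164 (2008).

\bibitem[MP90]{mp} B. Mohar, S. Poljak. Eigenvalues and the max-cut problem. \emph{Czechoslovak Math. J.} 40 (1990).

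\bibitem[OV10]{ov} F. M. de Oliveira Filho, F. Vallentin. Fourier analysis, linear programming, and densities of distance avoiding sets in $\R^n$. \emph{J. Eur. Math. Soc.} 12 (2010).

\bibitem[Ope26]{oai} OpenAI. The Euclidean plane is not five-colorable. Preprint, 2026, \texttt{github.com/openai/math}.

\bibitem[Pom59]{pomm} C. Pommerenke. \"Uber die Gleichverteilung von Gitterpunkten auf $m$-dimensionalen Ellipsoiden. \emph{Acta Arith.} 5 (1959).

\bibitem[Reg26a]{reg1} D. Reggiani. Global minimality of lamellae for isotropic Ohta--Kawasaki and Yukawa energies. arXiv:2610.08485.

\bibitem[Reg26b]{reg2} D. Reggiani. A calibration approach to lamellar minimizers of the Ohta--Kawasaki and Yukawa energies. arXiv:2612.39434.

\bibitem[Spe81]{sperb} R. P. Sperb. \emph{Maximum Principles and Their Applications}. Academic Press, 1981.

\bibitem[Wat44]{watson} G. N. Watson. \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed. Cambridge University Press, 1944.

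\end{thebibliography}

\end{document}
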